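\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\bF}{\overline{F}}
\newcommand{\bG}{\overline{G}}
\newcommand{\Ginv}{G^{\leftarrow}}
\newcommand{\MDA}{\mathrm{MDA}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dW}{d_{\mathrm{W}}}
\DeclareMathOperator{\erfc}{Erfc}

\title{A Short Heavy-Traffic Analysis of the Foreground-Background Queue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kamphorst and Zwart determined the heavy-traffic behaviour of the mean and the tail of the sojourn time in the M/GI/1 queue under foreground-background scheduling. We give a short proof of their results. It rests on one approximation of the sojourn time that holds for every job size distribution with finite variance; extreme value theory is needed only to evaluate this approximation.
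\end{abstract}

\section{Introduction}
Delays in a First-In-First-Out queue grow like $1/(1-\rho)$ as the load $\rho$ tends to one, and the limit depends on the job sizes through two moments only \cite{Kingman}. Policies that favour small jobs behave differently, because their delays are driven by the largest jobs. Lin, Wierman and Zwart \cite{LWZ} quantified this for Shortest Remaining Processing Time. For the Foreground-Background (FB) policy, which serves the jobs with the least attained service, Bansal and Gamarnik \cite{BG} bounded the mean sojourn time for Pareto job sizes. Other early results are collected by Nuyens \cite{Nuyens}.

The general picture for FB is due to Kamphorst and Zwart \cite{KZ}, who found the growth rate of the mean sojourn time, its exact asymptotics, and a limit theorem for the tail. For the mean, they split an explicit integral into three terms and estimate each by a calculus of Matuszewska indices for inverses and compositions. For the tail, they use a second decomposition into three regions, together with fluctuation theory for L\'evy processes. Scully, Grosof and Harchol-Balter \cite{SGH} later obtained growth rates for the Gittins policy and its relatives, and quote \cite{KZ} for FB. We know of no other proof of the FB results.

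Our proof has three ingredients. Let $B$ be the size of a job, $T$ its sojourn time, and $D$ the capacity left unused when all other jobs are truncated at $B$.
\begin{enumerate}
\item The mean of $T$ is a sum of two terms, of orders $\E[B/D]$ and $\E[D^{-2}]$. If the variance is finite, the Cauchy--Schwarz inequality shows that the first is negligible. No assumption on the shape of the tail is needed.
\item The same estimate shows that $T$ may be replaced by a constant multiple of $\tau/D^2$, where $\tau$ is independent of $D$ and has a fixed law. The error in Wasserstein distance is $o(\E[T])$.
\item The distribution function of $D$ is, up to an affine change of variable, the very function in which the results of \cite{KZ} are expressed. Each finite-variance result thus reduces to one integral, to which dominated convergence applies.
\end{enumerate}
The infinite-variance results follow from one substitution and bounded convergence.

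Several steps are borrowed. The logarithmic lower bound \eqref{eq:log} is Yashkov's; see \cite[Section~4.2]{Nuyens}. Without truncation, Proposition~\ref{prop:cond} is the heavy-traffic limit of the Last-In-First-Out waiting time, for which see Abate and Whitt \cite{AW}. The integration by parts in Section~\ref{sec:infinite}, the regular variation in Lemma~\ref{lem:phi}(ii) and the inversion formula \eqref{eq:table} all occur in \cite{KZ}, as does the idea of cutting at a threshold size in Section~\ref{sec:zero}. No result of that paper is assumed here. We still use classical formulas for the M/GI/1 queue, so ours is not the purely probabilistic proof that its authors ask for.

Section~\ref{sec:prelim} fixes notation and lists the classical facts that we use, and Section~\ref{sec:main} states the results. The mean is treated in Section~\ref{sec:mean} and the distribution in Sections~\ref{sec:zero} and~\ref{sec:tail}.

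\section{Preliminaries}\label{sec:prelim}
Jobs arrive according to a Poisson process of rate $\lambda$. Their sizes are i.i.d.\ copies of $B>0$, which has a fixed distribution function $F$, tail $\bF=1-F$, finite mean and right endpoint $x_R\le\infty$. The load is $\rho=\lambda\E[B]<1$, and we write $\e=1-\rho$. The residual size $B^*$ has distribution function $G(x)=\int_0^x\bF(t)\dd t/\E[B]$, with tail $\bG$, inverse $\Ginv$ and failure rate $h^*=\bF/(\E[B]\bG)$. We put
\[
b=\E[B^*]=\frac{\E[B^2]}{2\E[B]},\qquad m_2(x)=\E[(B\wedge x)^2]=2\int_0^xt\bF(t)\dd t .
\]

Let $\varphi(u)=\P(\bG(B)<u)$ for real $u$. Since $\bG$ is continuous and strictly decreasing on $[0,x_R)$, we have $\varphi(\bG(x))=\bF(x)$. In particular,
\begin{equation}\label{eq:phi}
\varphi(\e)=\bF(\Ginv(\rho))=\E[B]\,\e\,h^*(\Ginv(\rho)).
\end{equation}

\subsection*{Foreground-Background scheduling policy}
If all sizes are truncated at $x$, the spare capacity of the server is
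\[
\delta(x)=1-\lambda\E[B\wedge x]=\e+\rho\bG(x)\ \ge\ \bG(x).
\]
Let $W_x$ be the stationary workload of the truncated queue, and $\cL_x(w)$ the time this queue takes to empty from workload $w$. The stationary FB sojourn time $T(x)$ of a job of size $x$ is distributed as $\cL_x(W_x+x)$, with $W_x$ independent of $\cL_x$ \cite{Schrage}, \cite[(4.28)]{K2}. The sojourn time of a generic job is $T=T(B)$. The busy period and Pollaczek--Khintchine formulas \cite[Chapter~5]{K1} give $\E[\cL_x(w)]=w/\delta(x)$ and $\E[W_x]=\lambda m_2(x)/(2\delta(x))$, so that
\begin{equation}\label{eq:M}
M(x):=\E[T(x)]=\frac{x}{\delta(x)}+\frac{\lambda m_2(x)}{2\delta(x)^2}.
\end{equation}
In transform form they read, for $\eta>0$,
\begin{equation}\label{eq:PK}
\E\big[e^{-\psi_x(\eta)\cL_x(w)}\big]=e^{-\eta w},\qquad
\E\big[e^{-\eta W_x}\big]=\frac{\delta(x)\eta}{\psi_x(\eta)},
\end{equation}
where
\[
\psi_x(\eta)=\eta-\lambda\E\big[1-e^{-\eta(B\wedge x)}\big]=\eta\,\delta(x)+\rho\eta\int_0^x(1-e^{-\eta t})\dd G(t).
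\]
Throughout, $D=\delta(B)$ and $J=\E[D^{-2}]$.

\subsection*{Matuszewska indices}
For a positive function $f$, consider the bounds
\begin{equation}\label{eq:potter}
c\,(y/x)^{a_1}\le f(y)/f(x)\le C\,(y/x)^{a_2}\qquad(y\ge x\ge X).
\end{equation}
The lower index $\beta(f)$ is the supremum of the $a_1$ for which the left bound holds with some $c,X>0$. The upper index $\alpha(f)$ is the infimum of the $a_2$ for which the right bound holds with some $C,X>0$. This agrees with the usual definition by \cite[Proposition~2.2.1]{BGT}. If $f$ is regularly varying with index $a$, written $f\in\RV_a$, both indices equal $a$.

\subsection*{Extreme value theory}
We use the following descriptions of the Fr\'echet, Weibull and Gumbel maximum domains of attraction \cite[Theorems~3.3.7, 3.3.12, 3.3.26 and 3.3.27]{EKM}. The limits in the first two items are instances of Karamata's theorem \cite[Theorem~1.5.11]{BGT}. All limits are as $x\uparrow x_R$.
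\begin{itemize}
\item If $F\in\MDA(\Phi_\alpha)$ with $\alpha>1$, then $x_R=\infty$, $\bF\in\RV_{-\alpha}$ and $xh^*(x)\to\alpha-1$. If also $\alpha<2$, then $m_2(x)/(x^2\bF(x))\to2/(2-\alpha)$.
\item If $F\in\MDA(\Psi_\alpha)$, then $x_R<\infty$, $\bF(x_R-1/\cdot)\in\RV_{-\alpha}$ and $(x_R-x)h^*(x)\to\alpha+1$.
\item If $F\in\MDA(\Lambda)$, then $\bF(x+t/h^*(x))/\bF(x)\to e^{-t}$ for every $t$.
\end{itemize}

\subsection*{Asymptotic relations}
The symbols $\sim$, $o$ and $\Theta$ refer to $\rho\uparrow1$ unless another limit is indicated. In the joint limit $(\rho,x)\to(1,x_R)$, the value $x=x_R$ is allowed if it is finite. Positive constants $c$ and $C$ depend only on $F$ and may change from line to line. We write $s_+^p$ for $s^p$ if $s>0$ and for $0$ otherwise. The Wasserstein distance between non-negative random variables is $\dW(X,Y)=\int_0^\infty|\P(X>y)-\P(Y>y)|\dd y$.

\section{Main results and discussion}\label{sec:main}
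Theorems~\ref{thm:growth}--\ref{thm:tail} below contain, in order, Theorems~3.1, 3.2, 3.6 and 3.7 of the arXiv version of \cite{KZ}. Theorem~\ref{thm:approx} is the approximation behind them. We do not revisit the supplementary Theorem~3.4 of \cite{KZ}, which rewrites $h^*(\Ginv(\rho))$ in terms of norming constants for certain Gumbel tails.

We begin with the order of growth of the mean.

\begin{theorem}\label{thm:growth}\leavevmode
\begin{enumerate}[(i)]
\item Suppose that $x_R=\infty$ and $-\infty<\beta(\bF)\le\alpha(\bF)<-2$, or that $x_R<\infty$ and $\beta(\bF(x_R-1/\cdot))>-\infty$. Then
\[
\E[T]=\Theta\left(\frac{\bF(\Ginv(\rho))}{(1-\rho)^2}\right)=\Theta\left(\frac{h^*(\Ginv(\rho))}{1-\rho}\right).
\]
Moreover, $h^*(\Ginv(\rho))$ tends to $0$ in the first case, and to $\infty$ whenever $x_R<\infty$.
\item If $x_R=\infty$ and $\beta(\bF)>-2$, then $\E[T]=\Theta\big(\log\frac1{1-\rho}\big)$.
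\end{enumerate}
\end{theorem}

The further condition $\alpha(\bF(x_R-1/\cdot))<0$ of \cite{KZ} turns out to be unnecessary. For more regular tails the constants can be identified.

\begin{theorem}\label{thm:exact}\leavevmode
\begin{enumerate}[(i)]
\item If $F\in\MDA(\Phi_\alpha)$ with $1<\alpha<2$, then $\E[T]\sim\frac{\alpha}{2-\alpha}\E[B]\log\frac1{1-\rho}$.
\item Let $F\in\MDA(H)$, where $H$ is $\Phi_\alpha$ with $\alpha>2$, or $\Lambda$, or $\Psi_\alpha$ with $\alpha>0$. Put $p=\frac\alpha{\alpha-1}$, $p=1$ or $p=\frac\alpha{\alpha+1}$ respectively, and $r=\Gamma(1+p)\Gamma(2-p)$. Then
\[
\E[T]\sim\frac{r\,\E[B^*]\,\bF(\Ginv(\rho))}{(1-\rho)^2}=\frac{r\,\E[B^2]\,h^*(\Ginv(\rho))}{2(1-\rho)}.
\]
\item If $x_R<\infty$ and $\P(B=x_R)>0$, then $\E[T]\sim\P(B=x_R)\,\E[B^*]/(1-\rho)^2$.
\end{enumerate}
\end{theorem}

We regard (iii) as the case $p=0$, $r=1$. By the reflection formula, the three values of $r$ in (ii) are
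\[
\frac{\pi/(\alpha-1)}{\sin(\pi/(\alpha-1))}\,\frac{\alpha}{\alpha-1},\qquad 1,\qquad
\frac{\pi/(\alpha+1)}{\sin(\pi/(\alpha+1))}\,\frac{\alpha}{\alpha+1},
\]
as in \cite{KZ}. The limits of $h^*(\Ginv(\rho))$ stated there for $H=\Phi_\alpha$ and for $x_R<\infty$ are covered by Theorem~\ref{thm:growth}(i).

A typical job stays much shorter than the mean suggests.

\begin{theorem}\label{thm:zero}
If $\P(B=x_R)=0$, then $T/\E[T]\to0$ in probability. This applies in particular if $x_R=\infty$, if $\alpha(\bF(x_R-1/\cdot))<0$, or if $F\in\MDA(\Lambda)$.
\end{theorem}

To describe the jobs that do stay long, let $\tau>0$ be independent of $B$, with
\begin{equation}\label{eq:tau}
\E[e^{-q\tau}]=\frac2{1+\sqrt{1+4q}},\qquad\text{so that }\E[\tau]=1 .
\end{equation}
It is the time that a Brownian motion with drift $-1$ and variance $2$ takes to reach zero from a standard exponential starting point. Let $T^*$ be the residual sojourn time, which has density $\P(T>y)/\E[T]$.

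\begin{theorem}\label{thm:tail}
In cases (ii) and (iii) of Theorem~\ref{thm:exact}, the function
\begin{equation}\label{eq:gstar}
g^*(y)=\frac1{rb}\,\E\Big[\big(\sqrt{b\tau/y}-1\big)_+^p\Big],\qquad y>0,
\end{equation}
is a continuous, non-increasing probability density. The law of $(1-\rho)^2T^*$ converges in total variation to the law with density $g^*$, and for every $y>0$,
\[
\lim_{\rho\uparrow1}\frac{\P((1-\rho)^2T>y)}{r\,\E[B^*]\,\bF(\Ginv(\rho))}=g^*(y).
\]
With $f_0(z)=2\sqrt{z/\pi}-2ze^z\erfc(\sqrt z)$, the density can also be written as
\begin{equation}\label{eq:erfc}
g^*(y)=\frac1r\int_0^18\nu\,g(y,\nu)\Big(\frac{1-\nu}\nu\Big)^p\dd\nu,\qquad
g(y,\nu)=\frac{e^{-y/(4b\nu^2)}}{4b\nu^2}\,f_0\Big(\frac{y}{4b\nu^2}\Big).
\end{equation}
\end{theorem}

Here $\erfc$ is the complementary error function, and \eqref{eq:erfc} is the form given in \cite{KZ}. Our last theorem makes no assumption on the regularity of $F$.

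\begin{theorem}\label{thm:approx}
If $\E[B^2]<\infty$, then \textup{(i)} $\E[T]\sim b\,\E[D^{-2}]$, and \textup{(ii)} $\dW(T,\,b\tau/D^2)=o(\E[T])$.
\end{theorem}

This clarifies the role of extreme value theory, a question left open in \cite{KZ}. Since $D=\e+\rho\bG(B)$, the heavy-traffic behaviour of $T$ is governed by the law of $\bG(B)$ near zero. A domain of attraction condition serves only to make that law regularly varying.

\section{Asymptotic behaviour of the mean sojourn time}\label{sec:mean}
This section proves Theorems~\ref{thm:growth}, \ref{thm:exact} and \ref{thm:approx}(i). Since $\delta$ is non-increasing and $\delta'=-\lambda\bF$ almost everywhere, every $F$ satisfies
\begin{equation}\label{eq:log}
\E[T]\ge\E[B/D]\ge\E\int_0^B\frac{\dd x}{\delta(x)}=\int_0^\infty\frac{\bF(x)}{\delta(x)}\dd x=\frac1\lambda\log\frac1\e\ \longrightarrow\ \infty .
\end{equation}

\subsection{Finite variance}
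The following lemma disposes of the error terms, for the mean as well as for the tail.

\begin{lemma}\label{lem:small}
Let $\E[B^2]<\infty$. Then $\E[B/D]=o(J)$. Also, $\E[\kappa(\rho,B)/D^2]=o(J)$ for every bounded measurable $\kappa\ge0$ such that $\kappa(\rho,x)\to0$ as $(\rho,x)\to(1,x_R)$.
\end{lemma}
\begin{proof}
By Cauchy--Schwarz, $\E[B/D]\le(\E[B^2]J)^{1/2}$. Together with \eqref{eq:log} this gives $J\to\infty$, and then $\E[B/D]=o(J)$. Given $\zeta>0$, choose $z<x_R$ such that $\kappa(\rho,x)\le\zeta$ for $x>z$ and $\rho$ near one. As $D\ge\bG(z)$ on $\{B\le z\}$, we get $\E[\kappa(\rho,B)/D^2]\le\zeta J+\bG(z)^{-2}\sup\kappa=(\zeta+o(1))J$.
\end{proof}

Apply the lemma to \eqref{eq:M} with $\kappa(\rho,x)=b-\lambda m_2(x)/2$. The result is $\E[T]\sim bJ$, which is Theorem~\ref{thm:approx}(i).

It remains to evaluate $J$. The assumptions on $F$ enter only through the next lemma, whose proof is deferred to Section~\ref{sec:phi}.

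\begin{lemma}\label{lem:phi}\leavevmode
\begin{enumerate}[(i)]
\item Under the assumptions of Theorem~\ref{thm:growth}(i), \ref{thm:exact}(ii) or \ref{thm:exact}(iii), we have $\E[B^2]<\infty$, and there is a $\gamma\in(0,2)$ such that
\begin{equation}\label{eq:growth}
\varphi(v)/\varphi(u)\le C(v/u)^\gamma\qquad(0<u\le v).
\end{equation}
\item In the last two cases, $\varphi(su)/\varphi(u)\to s^p$ as $u\downarrow0$, for every $s>0$.
\end{enumerate}
\end{lemma}

Define
\[
\varphi_\rho(s)=\frac{\P(D<\e(1+s))}{\varphi(\e)}=\frac{\varphi(\e s/\rho)}{\varphi(\e)} .
\]
As $\varphi$ is monotone, the two parts of the lemma give, respectively,
\begin{equation}\label{eq:dom}
\varphi_\rho(s)\le C(1+s_+^\gamma)\quad(\rho\ge\tfrac12),\qquad\qquad \varphi_\rho(s)\to s_+^p .
\end{equation}
Taking expectations in $(\e/D)^2=\int_0^\infty2(1+s)^{-3}\mathbf 1\{D<\e(1+s)\}\dd s$ yields
\begin{equation}\label{eq:J}
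\frac{\e^2J}{\varphi(\e)}=\int_0^\infty\frac{2\varphi_\rho(s)}{(1+s)^3}\dd s .
\end{equation}
This integral is at least $1/4$, because $\varphi_\rho(s)\ge1$ for $s\ge1$. It is bounded above by \eqref{eq:dom}, because $\gamma<2$. In view of \eqref{eq:phi}, this proves the growth rate in Theorem~\ref{thm:growth}(i); the limits of $h^*$ are obtained in Section~\ref{sec:phi}. When $\varphi_\rho(s)\to s_+^p$, dominated convergence shows that \eqref{eq:J} tends to the beta integral
\begin{equation}\label{eq:r}
\int_0^\infty\frac{2s^p}{(1+s)^3}\dd s=\Gamma(1+p)\Gamma(2-p)=r .
\end{equation}
This proves Theorem~\ref{thm:exact}(ii). It also proves (iii), since $\varphi(\e)\to\P(B=x_R)$.

\subsection{Infinite variance}\label{sec:infinite}
Let $x_R=\infty$ and $\beta(\bF)>-2$. Differentiating \eqref{eq:M} gives $M'=(1+2w+Kw^2)/\delta$ almost everywhere, where
\[
w(x)=\frac{\lambda x\bF(x)}{\delta(x)}=xh^*(x)\Big(1-\frac\e{\delta(x)}\Big),\qquad K(x)=\frac{m_2(x)}{x^2\bF(x)} .
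\]
For $z\in(0,1)$ define $x_z$ by $\delta(x_z)=\e^z$. Substituting $x=x_z$ in $\E[T]=\int_0^\infty M'(x)\bF(x)\dd x$, we find
\begin{equation}\label{eq:inf}
\E[T]=\frac1\lambda\log\frac1\e\,\int_0^1\big(1+2w+Kw^2\big)(x_z)\dd z .
\end{equation}

By \eqref{eq:potter} there is an $a\in(0,2)$ such that $\bF(y)\ge c(y/x)^{-a}\bF(x)$ for $y\ge x\ge X$. As $\bF(X)\le\bF\le1$ on $[0,X]$, this extends to all $y\ge x>0$ with a smaller $c$. Hence
\[
\E[B]\bG(x)\ge x\bF(2x)\ge cx\bF(x),\qquad
m_2(x)\le Cx^a\bF(x)\int_0^xt^{1-a}\dd t\le Cx^2\bF(x).
\]
So $w$ and $K$ are bounded uniformly in $\rho$ and $x$, and \eqref{eq:inf} proves Theorem~\ref{thm:growth}(ii).

Now let $F\in\MDA(\Phi_\alpha)$ with $1<\alpha<2$. For fixed $z$ we have $\bG(x_z)\le\e^z\to0$ and $\e/\delta(x_z)=\e^{1-z}\to0$. Thus $x_z\to\infty$, $w(x_z)\to\alpha-1$ and $K(x_z)\to2/(2-\alpha)$. By bounded convergence, the integral in \eqref{eq:inf} tends to
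\[
1+2(\alpha-1)+\frac{2(\alpha-1)^2}{2-\alpha}=\frac\alpha{2-\alpha},
\]
which is Theorem~\ref{thm:exact}(i).

\subsection{Proof of Lemma~\ref{lem:phi}}\label{sec:phi}
We start with (ii). If there is an atom at $x_R$, then $\varphi(0+)>0$ and the claim is clear. Otherwise, let $A(t)=(1+(p-1)t)^{-1/(p-1)}$, read as $e^{-t}$ if $p=1$, for those $t\ge0$ with $1+(p-1)t>0$. This function decreases from $1$ to $0$ and satisfies $A'=-A^p$. In each of the three domains of attraction, the description in Section~\ref{sec:prelim} gives
\[
\bF(x+t/h^*(x))/\bF(x)\to A(t)^p\qquad(x\uparrow x_R).
\]
Indeed, $A(t)^p$ equals $(1+\frac t{\alpha-1})^{-\alpha}$ for $\Phi_\alpha$ and $(1-\frac t{\alpha+1})^{\alpha}$ for $\Psi_\alpha$. Bounded convergence then gives
\[
\frac{\bG(x+t/h^*(x))}{\bG(x)}=1-\int_0^t\frac{\bF(x+t'/h^*(x))}{\bF(x)}\dd t'\to A(t).
\]
With $u=\bG(x)$ and $s=A(t)$, these two limits say that $\varphi((s+o(1))u)/\varphi(u)\to s^p$ for every $s\in(0,1)$. Monotonicity of $\varphi$ removes the $o(1)$, and taking reciprocals covers $s>1$.

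For (i), it suffices to check \eqref{eq:growth} for $v$ below some $u_0>0$, since $\varphi(u_0)\le\varphi\le1$ beyond that point. In the cases covered by (ii), apply \eqref{eq:potter} to $\varphi(1/\cdot)\in\RV_{-p}$; any $\gamma\in(p,2)$ will do. In the cases of Theorem~\ref{thm:growth}(i), write $v=\bG(x)$ and $u=\bG(y)$ with $x\le y$ near $x_R$, so that
\[
R:=\frac{\varphi(v)}{\varphi(u)}=\frac{\bF(x)}{\bF(y)}=\frac vu\,\frac{h^*(x)}{h^*(y)} .
\]
\begin{itemize}
\item Let $x_R<\infty$. We always have $\E[B]\bG(x)\le(x_R-x)\bF(x)$, so $h^*(x)\to\infty$. The finite lower index gives $\bF(\frac{x+x_R}2)\ge c\bF(x)$, and hence $\bG(x)\ge c(x_R-x)\bF(x)$. Thus $h^*(x)=\Theta(1/(x_R-x))$ as $x\uparrow x_R$, and $R\le Cv/u$.
\item Let $x_R=\infty$. The upper index gives an $a>2$ with $\bF(y)\le C(y/x)^{-a}\bF(x)$. Integrating over $y$ shows $\bG(x)\le Cx\bF(x)$, while the lower index gives $\E[B]\bG(x)\ge x\bF(2x)\ge cx\bF(x)$. Thus $h^*(x)=\Theta(1/x)\to0$ as $x\to\infty$. It follows that $R\le C(v/u)(y/x)\le C(v/u)R^{1/a}$, which is \eqref{eq:growth} with $\gamma=a/(a-1)<2$.
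\end{itemize}
Finally, \eqref{eq:growth} with $v=1$ gives $\varphi(u)\ge cu^\gamma$ on $(0,1]$. Substituting $u=\bG(x)$, we obtain $b=\int_0^{x_R}\bG(x)\dd x=\E[B]\int_0^1u/\varphi(u)\dd u<\infty$. \qed

\section{The sojourn time is small compared with its mean}\label{sec:zero}
We prove Theorem~\ref{thm:zero}. Fix $\zeta>0$ and $x<x_R$. As $M$ is increasing, Markov's inequality on $\{B\le x\}$ gives
\[
\P(T>\zeta\E[T])\le\bF(x)+\frac{M(x)}{\zeta\E[T]} .
\]
Since $\delta(x)\ge\bG(x)>0$, the numerator $M(x)$ stays bounded as $\rho\uparrow1$, whereas $\E[T]\to\infty$ by \eqref{eq:log}. Letting $\rho\uparrow1$ and then $x\uparrow x_R$ proves the first statement.

The three listed conditions each exclude an atom at $x_R$. This is trivial for the first and follows from \eqref{eq:potter} for the second. For the third, Lemma~\ref{lem:phi}(ii) with $p=1$ forces $\varphi(0+)=0$. \qed

\section{Asymptotic behaviour of the tail}\label{sec:tail}
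The distributional results need one more fact, which is proven in Section~\ref{sec:cond}.

\begin{proposition}\label{prop:cond}
If $\E[B^2]<\infty$, then $\delta(x)^2\cL_x(W_x)\to b\tau$ in distribution as $(\rho,x)\to(1,x_R)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:approx}(ii)]
The mean of $\delta(x)^2\cL_x(W_x)$ is $\lambda m_2(x)/2$, which is at most $b$ and tends to $b=\E[b\tau]$. Hence $\kappa(\rho,x):=\dW(\delta(x)^2\cL_x(W_x),b\tau)$ is at most $2b$. By Proposition~\ref{prop:cond} and Scheff\'e's lemma, applied to the tail functions, it tends to zero as $(\rho,x)\to(1,x_R)$. Next, $\cL_x(W_x+x)-\cL_x(W_x)$ is non-negative with mean $x/\delta(x)$, so
\[
\dW\big(T(x),\,b\tau/\delta(x)^2\big)\le\frac x{\delta(x)}+\frac{\kappa(\rho,x)}{\delta(x)^2}.
\]
Integrating against $F$ gives $\dW(T,b\tau/D^2)\le\E[B/D]+\E[\kappa(\rho,B)/D^2]$. This is $o(J)$ by Lemma~\ref{lem:small}, and $\E[T]\sim bJ$.
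\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
We first check the properties of $g^*$. Differentiating \eqref{eq:tau} gives $\E[\tau e^{-q\tau}]=4/(S(1+S)^2)$ with $S=\sqrt{1+4q}$. By \cite[p.~234, (12)]{Bateman},
\begin{equation}\label{eq:table}
\int_0^\infty e^{-sz}f_0(z)\dd z=\frac1{\sqrt s\,(1+\sqrt s)^2},
\end{equation}
so $\tau$ has density $t^{-1}e^{-t/4}f_0(t/4)$. The substitution $t=y/(b\nu^2)$ now turns \eqref{eq:gstar} into \eqref{eq:erfc}. From \eqref{eq:gstar}, $g^*$ is non-increasing, and it is continuous by dominated convergence. Substituting $y=b\tau/(1+s)^2$ under the expectation and using \eqref{eq:r} shows that $\int_0^\infty g^*(y)\dd y=\E[\tau]=1$.

Now put
\[
g_\rho(y)=\frac{\P(\e^2T>y)}{\e^2\E[T]},\qquad \tilde g_\rho(y)=\frac{\P(\e^2b\tau/D^2>y)}{\e^2\E[T]},
\]
so that $g_\rho$ is the density of $\e^2T^*$. By Theorem~\ref{thm:approx}, $\int|g_\rho-\tilde g_\rho|\to0$ and $\int\tilde g_\rho\to1$. Conditioning on $\tau$ gives
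\[
\tilde g_\rho(y)=\frac{\varphi(\e)}{\e^2\E[T]}\,\E\Big[\varphi_\rho\big(\sqrt{b\tau/y}-1\big)\Big].
\]
The first factor tends to $1/(rb)$ by Theorem~\ref{thm:exact}. By \eqref{eq:dom} and $\E[\tau^{\gamma/2}]<\infty$, dominated convergence applies to the second, so $\tilde g_\rho(y)\to g^*(y)$ for all $y>0$. Scheff\'e's lemma then yields $\int|g_\rho-g^*|\to0$, which is convergence in total variation.

Finally, $g_\rho$ is non-increasing, so for $0<h<y$,
\[
\frac1h\int_y^{y+h}g_\rho(t)\dd t\le g_\rho(y)\le\frac1h\int_{y-h}^yg_\rho(t)\dd t .
\]
Letting $\rho\uparrow1$ and then $h\downarrow0$ gives $g_\rho(y)\to g^*(y)$. Since $\e^2\E[T]\sim rb\,\bF(\Ginv(\rho))$, this is the stated limit of the tail.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cond}}\label{sec:cond}
Write $\delta=\delta(x)$, which tends to zero as $(\rho,x)\to(1,x_R)$. For fixed $\theta>0$, dominated convergence gives
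\[
\frac{\psi_x(\delta\theta)}{\delta^2}=\theta+\rho\theta\int_0^x\frac{1-e^{-\delta\theta t}}{\delta}\dd G(t)\ \longrightarrow\ \theta+b\theta^2,
\]
because the integrand is at most $\theta t$ and tends to $\theta t$. The left side is continuous and strictly increasing in $\theta$, from $0$ to $\infty$. So for $q>0$ it equals $q$ at a unique point $\theta_{\rho,x}$, and this point converges to the positive root $2q/(1+\sqrt{1+4bq})$ of $\theta+b\theta^2=q$. Taking $\eta=\delta\theta_{\rho,x}$ in \eqref{eq:PK}, we obtain
\[
\E\big[e^{-q\delta^2\cL_x(W_x)}\big]=\E\big[e^{-\eta W_x}\big]=\frac{\theta_{\rho,x}}q\ \longrightarrow\ \frac2{1+\sqrt{1+4bq}}=\E[e^{-qb\tau}].
\]
The continuity theorem for Laplace transforms completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{AW} J. Abate and W. Whitt. Limits and approximations for the M/G/1 LIFO waiting-time distribution. \emph{Operations Research Letters} 20 (1997), 199--206.
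\bibitem{BG} N. Bansal and D. Gamarnik. Handling load with less stress. \emph{Queueing Systems} 54 (2006), 45--54.
\bibitem{Bateman} H. Bateman. \emph{Tables of Integral Transforms}, Vol.~I (A. Erd\'elyi, ed.). McGraw-Hill, 1954.
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1989.
\bibitem{EKM} P. Embrechts, C. Kl\"uppelberg and T. Mikosch. \emph{Modelling Extremal Events for Insurance and Finance}. Springer, 1997.
\bibitem{KZ} B. Kamphorst and B. Zwart. Heavy-traffic analysis of sojourn time under the foreground-background scheduling policy. \emph{Stochastic Systems} 10 (2020), 1--28. arXiv:1712.03853.
\bibitem{Kingman} J. F. C. Kingman. The single server queue in heavy traffic. \emph{Proceedings of the Cambridge Philosophical Society} 57 (1961), 902--904.
\bibitem{K1} L. Kleinrock. \emph{Queueing Systems, Vol.~I: Theory}. Wiley, 1975.
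\bibitem{K2} L. Kleinrock. \emph{Queueing Systems, Vol.~II: Computer Applications}. Wiley, 1976.
\bibitem{LWZ} M. Lin, A. Wierman and B. Zwart. Heavy-traffic analysis of mean response time under shortest remaining processing time. \emph{Performance Evaluation} 68 (2011), 955--966.
\bibitem{Nuyens} M. Nuyens. The Foreground-Background queue: a survey. arXiv:math/0412182.
\bibitem{Schrage} L. E. Schrage. The queue M/G/1 with feedback to lower priority queues. \emph{Management Science} 13 (1967), 466--474.
\bibitem{SGH} Z. Scully, I. Grosof and M. Harchol-Balter. Optimal multiserver scheduling with unknown job sizes in heavy traffic. arXiv:2003.13232.
\end{thebibliography}

\end{document}
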